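\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gpk}{\gamma_{P,k}}

\title{A one-lemma proof of the tight bound for\\ generalized power domination in claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lu and Ye recently proved that, for $k\ge\ell\ge1$, every connected claw-free $(k+\ell+1)$-regular graph of order $n$ has $k$-power domination number at most $n/(k+\ell+2)$. We give a short, self-contained proof. It consists of one observation, applied twice: the two ends of an edge leaving a monitored set monitor exactly the same vertices. The proof also gives more. In a claw-free graph with maximum degree at most $2k+1$ and minimum degree $\delta$, \emph{every} inclusion-minimal $k$-power dominating set has at most $n/(\delta+1)$ vertices.
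\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $k\ge1$ is an integer. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and $N[X]=\bigcup_{v\in X}N[v]$. A graph is \emph{claw-free} if it has no induced $K_{1,3}$. A \emph{packing} is a set of vertices with pairwise disjoint closed neighborhoods.

Let $G=(V,E)$ be a graph and $X\subseteq V$. At first $X$ monitors $N[X]$. After that, whenever a monitored vertex has at most $k$ unmonitored neighbors, they all become monitored. Formally,
\[
P^0(X)=N[X],\qquad
P^{i+1}(X)=\bigcup\bigl\{N[v] : v\in P^i(X),\ |N[v]\setminus P^i(X)|\le k\bigr\}.
\]
These sets form an increasing chain. We denote the final set by $M(X)$, and write $M(v)$ for $M(\{v\})$. The set $X$ is \emph{$k$-power dominating} if $M(X)=V$, and $\gpk(G)$ is the least size of such a set. The case $k=1$ is the power domination of Haynes et al.~\cite{HHHH}, and the general notion is due to Chang et al.~\cite{CDMR}.

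Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Chen, Lu and Ye {\cite[Theorem 1.1]{CLY26}}]\label{thm:CLY}
Let $k\ge\ell\ge1$ be integers. If $G$ is a connected claw-free $(k+\ell+1)$-regular graph of order $n$, then $\gpk(G)\le n/(k+\ell+2)$, and the bound is tight.
\end{theorem}

\paragraph{Previous work.}
Zhao, Kang and Chang~\cite{ZKC} proved the case $k=\ell=1$, and Chang et al.~\cite{CDMR} proved the case $\ell=1$. For $\ell=1$, Dorbec et al.~\cite{DHLMR} showed that claw-freeness can be replaced by the condition $G\ne K_{k+2,k+2}$. Chen, Lu and Ye~\cite{CLY22} proved the cases $\ell\in\{2,3\}$ and conjectured the general statement, which they proved in August 2026~\cite{CLY26}.

To our knowledge, theirs is the only previous proof of the full theorem. It builds a particular $k$-power dominating set from an auxiliary decomposition of the graph. Edges are classified as strong or weak by the number of triangles containing them. A degree count in the complement of a neighborhood shows that the weak neighbors of a vertex form a clique. One then takes a minimal family of components of the strong subgraph whose closed neighborhoods cover $V$. Three further lemmas show that these components have private representatives, that the representatives form a packing, and that monitoring spreads through each component.

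\paragraph{What is new.}
We show that no decomposition or construction is needed, because any minimal $k$-power dominating set is already small enough. Regularity and connectivity are not needed either.

\begin{theorem}\label{thm:main}
Let $G$ be a claw-free graph of order $n$, with minimum degree $\delta$ and maximum degree at most $2k+1$. Let $S$ be any inclusion-minimal $k$-power dominating set of $G$. Then there are vertices $s'\in N[s]$, one for each $s\in S$, such that $N[s']\cap N[t']=\varnothing$ whenever $s\ne t$. In particular, $|S|\le n/(\delta+1)$.
\end{theorem}

Since $k\ge\ell$ means that $k+\ell+1\le 2k+1$, Theorem~\ref{thm:main} contains the bound of Theorem~\ref{thm:CLY}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and check tightness in Section~\ref{sec:tight}. No outside result is used. Section~\ref{sec:extra}, which is not needed for either theorem, records some by-products, including the case of equality in Theorem~\ref{thm:CLY}.

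We keep two ideas from~\cite{CLY26}: monitoring crosses an edge whose ends have many common neighbors, and the bound should come from private vertices with disjoint closed neighborhoods. Replacing a vertex by a private neighbor is in the spirit of Allan and Laskar's theorem~\cite{AL} that a claw-free graph has an independent minimum dominating set. The new ingredient is Lemma~\ref{lem:edge}, which lets us work directly with the sets $M(S\setminus\{s\})$.

\section{The proof}\label{sec:proof}

The following properties of monitoring hold in every graph.
\begin{itemize}
\item[(a)] $M(X)$ contains $N[X]$ and is a union of closed neighborhoods.
\item[(b)] If a vertex of $M(X)$ has at most $k$ neighbors outside $M(X)$, then it has none.
\item[(c)] If $N[Y]\subseteq M(X)$, and in particular if $Y\subseteq X$, then $M(Y)\subseteq M(X)$.
\end{itemize}
Properties (a) and (b) are read off from the definition. For (c), note that by (b) a process that starts inside $M(X)$ never leaves it.

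In the rest of this section, $G$ is claw-free and has maximum degree at most $2k+1$.

\begin{lemma}\label{lem:edge}
If $X\subseteq V$ and $xy$ is an edge with $x\in M(X)$ and $y\notin M(X)$, then $M(x)=M(y)$.
\end{lemma}

\begin{proof}
The set $K=N(x)\setminus M(X)$ contains $y$, so $|K|\ge k+1$ by (b). By (a), we have $x\in N[u]\subseteq M(X)$ for some $u$, and $u\ne x$ because $y\notin M(X)$. Two nonadjacent vertices of $K$ would form with $u$ the leaves of a claw centered at $x$. So $K\cup\{x\}$ is a clique of at least $k+2$ vertices containing $x$ and $y$.

Each vertex of such a clique has at most $(2k+1)-(k+1)=k$ neighbors outside it. The clique lies in both $M(x)$ and $M(y)$, so (b) gives $N[y]\subseteq M(x)$ and $N[x]\subseteq M(y)$. By (c), $M(x)=M(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s\in S$, let $M_s=M(S\setminus\{s\})$. We have $N[s]\not\subseteq M_s$, since otherwise $N[S]\subseteq M_s$ and (c) gives $M_s=V$, contrary to minimality. Choose $s'\in N[s]\setminus M_s$, taking $s'=s$ if possible. Then either $s'=s$ or the edge $ss'$ leaves $M_s$, so by Lemma~\ref{lem:edge},
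\begin{equation}\label{eq:private}
M(s')=M(s)\qquad\text{and}\qquad s'\notin M_s .
\end{equation}

Suppose that $x\in N[s']\cap N[t']$ for distinct $s,t\in S$. Then $x\in M(t')=M(t)\subseteq M_s$, so $xs'$ is an edge leaving $M_s$. By Lemma~\ref{lem:edge} again,
\[
t'\in N[x]\subseteq M(x)=M(s')=M(s)\subseteq M_t ,
\]
contrary to the choice of $t'$. So the sets $N[s']$ are pairwise disjoint, and $n\ge(\delta+1)|S|$.
\end{proof}

\section{Tightness}\label{sec:tight}

Let $r=k+\ell+1$. The complete graph $K_{r+1}$ attains the bound of Theorem~\ref{thm:CLY}. For arbitrarily large examples we use the familiar ring of cliques, which appears for $\ell=1$ in~\cite{ZKC,CDMR}, and a special case of the fort argument of~\cite{CLY22}.

Call a set $B\subseteq V$ a \emph{cell} if the set $F=\{v: N[v]=B\}$ has at least $k+1$ vertices. Every $k$-power dominating set $S$ meets every cell. Indeed, if $S$ misses $B$, then $N[S]$ misses $F$. A vertex outside $F$ with a neighbor in $F$ is adjacent to all of $F$, so no vertex of $F$ is ever monitored.

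Take $m\ge2$ disjoint cliques $B_1,\dots,B_m$ of size $r+1$. Delete one edge $a_ib_i$ from each $B_i$, and add the edges $b_ia_{i+1}$, with indices modulo $m$. The resulting graph $G$ is connected and $r$-regular. It is claw-free because every open neighborhood is a union of two cliques. Each $B_i$ is a cell, being the closed neighborhood of each of its $r-1\ge k+1$ vertices other than $a_i$ and $b_i$. Hence $\gpk(G)\ge m=n/(r+1)$. This completes the proof of Theorem~\ref{thm:CLY}.\qed

\section{By-products}\label{sec:extra}

\paragraph{Optimal sets that are packings.}
By \eqref{eq:private} and (c), the packing $\{s':s\in S\}$ is itself $k$-power dominating. Thus every claw-free graph of maximum degree at most $2k+1$ has a \emph{minimum} $k$-power dominating set that is a packing.

The degree condition here is best possible. The line graph of $K_{k+2,k+2}$ is claw-free and $(2k+2)$-regular. It has diameter two, so a packing has at most one vertex. But each neighbor of a vertex $v$ has $k+1$ neighbors outside $N[v]$, so $M(v)=N[v]\ne V$.

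\paragraph{The case of equality.}
The extremal graphs for $\ell=1$ were determined in~\cite{ZKC,CDMR}. Our proof gives a criterion for all $\ell\le k$.

\begin{proposition}
A graph $G$ as in Theorem~\ref{thm:CLY} satisfies $\gpk(G)=n/(k+\ell+2)$ if and only if its vertex set can be partitioned into cells.
\end{proposition}

\begin{proof}
Each cell has $k+\ell+2$ vertices and meets every $k$-power dominating set, so a partition into cells forces equality.

Conversely, suppose that equality holds, and let $S$ be a minimum $k$-power dominating set. Then the sets $N[s']$ from Section~\ref{sec:proof} partition $V$. Fix $s\in S$, and call a vertex $v$ \emph{good} if $M(v)=M(s)$ and $v\notin M_s$. The disjointness argument used only \eqref{eq:private}, so it remains valid with any good vertex $v$ in place of $s'$. Hence $N[v]\subseteq N[s']$, and $N[v]=N[s']$ by regularity. To show that $N[s']$ is a cell, it therefore suffices to find $k+1$ good vertices.

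If $s'$ has a neighbor $x\in M_s$, then by (b) $x$ has at least $k+1$ neighbors $v\notin M_s$. They are all good, since $M(v)=M(x)=M(s')$ by Lemma~\ref{lem:edge}. So assume that $N[s']\cap M_s=\varnothing$.

If $|N[s']\setminus N[q]|\le k$ for every neighbor $q$ of $s'$, then also $|N[q]\setminus N[s']|\le k$ by regularity. Then $M(q)=M(s')$ by (b) and (c), so all neighbors of $s'$ are good. Otherwise $|N[s']\setminus N[q]|\ge k+1$ for some neighbor $q$. Since $G$ is claw-free, $\{s'\}\cup(N[s']\setminus N[q])$ is a clique, and it has at least $k+2$ vertices. By the second paragraph of the proof of Lemma~\ref{lem:edge}, each of its vertices $v$ satisfies $M(v)=M(s')$, and so is good.
\end{proof}

\end{document}
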